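\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,({\rm{mod}}\,\,#1)}
\newcommand{\dd}{\,\mathrm d}
\def\grM{{\mathfrak M}}\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[A square and higher powers]{Sums of a square and higher powers:\\
a short proof of a theorem of Br\"udern and Wooley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"udern and Wooley showed that every large integer is the sum of a square and at most
$\lfloor c_0k\rfloor+2$ $k$-th powers, where $c_0=\frac34+2\log 2$. We give a short proof
of their theorem, including the lower bound of expected order for the number of
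representations and the sharper conclusions for $3\le k\le 11$. Each $k$-th power is
taken of a product of many small primes and one unrestricted factor that is much larger
than any of these primes. With this choice, only textbook estimates and the classical
bounds for even moments of smooth Weyl sums are required.
\end{abstract}

\maketitle

\section{Introduction}
Smooth numbers have served the circle method well since the work of Vaughan \cite{V89} and
Wooley \cite{W92}, but their strong mean values come at a price. The associated Weyl sums
are easily evaluated only on very slim major arcs, and much pruning is needed to bridge
the gap between these and the arcs on which the mean values take effect. We show that, for
sums of a square and $k$-th powers, a suitable choice of variables closes this gap.

When $k\ge 3$, let $r_{k,s}(n)$ count the solutions in non-negative integers of
\begin{equation}\label{1.1}
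x^2+y_1^k+\cdots+y_s^k=n,
\end{equation}
and let $s_0(k)$ be the least $s$ for which $r_{k,s}(n)\gg n^{s/k-1/2}$ for all large $n$.
The study of \eqref{1.1} goes back to Stanley \cite{Stan}, who needed exponentially many
$k$-th powers. Watson \cite{Wat} proved that five cubes suffice, and Vaughan \cite{V86}
that $s_0(3)\le 5$. For large $k$, the methods of the 1990s require about
$\frac12k\log k$ summands. The first linear bound is the following result of Br\"udern
and Wooley \cite[Theorem 1.1]{BW}.

\begin{theorem}\label{thm1.1}
Put $c_0=\frac34+2\log 2$. For every $k\ge 3$ one has $s_0(k)\le \lfloor c_0k\rfloor+2$.
In addition, one has $s_0(k)\le 2k-1$ when $3\le k\le 6$, and $s_0(k)\le 2k$ when
$7\le k\le 11$.
\end{theorem}

The original proof, which is the only one known to us, treats three ranges of arcs. Those
of large height are handled by the major arc moment estimate \cite[Theorem 4.2]{WP}, which
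rests on a delicate decomposition of smooth numbers. Those of intermediate height require
the main results of a second paper \cite{BWneu} and a pruning lemma
\cite[Lemma 11.1]{PW}. Those of logarithmic height are evaluated through the distribution
of smooth numbers in arithmetic progressions \cite[Lemma 5.4]{V89}. Finally, the exponents
$k$ that are powers of $2$ need a separate discussion.

We use none of these results. The first is replaced by Lemmata \ref{lem4.1} and
\ref{lem4.2} below, which are proved in a page. The intermediate range disappears, the
major arcs are evaluated by partial summation, and powers of $2$ play no special role.
What we prove is a criterion involving one complete mean value. Write $\mathscr A(X,Y)$
for the set of natural numbers up to $X$ with no prime factor exceeding $Y$, and put
$e(z)={\mathrm e}^{2\pi \mathrm iz}$.

\begin{theorem}\label{thm1.2}
Let $k\ge 3$ and $s\ge 2k-1$ be integers. Suppose that there are numbers $\Delta<k/4$ and
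$\eta>0$ such that, uniformly for large $X$ and complex coefficients with
$|\omega(z)|\le 1$, one has
\begin{equation}\label{1.2}
\int_0^1\Bigl|\sum_{z\in\mathscr A(X,X^\eta)}\omega(z)e(\alpha z^k)\Bigr|^s\dd\alpha
\ll X^{s-k+\Delta}.
\end{equation}
Then $r_{k,s}(n)\gg n^{s/k-1/2}$ for all large $n$.
\end{theorem}

Theorem \ref{thm1.1} follows on inserting the even moment estimates of Vaughan and Wooley
from the years 1989 to 2000. This body of work also underlies \cite{BW}, and it is the
only deep input to our proof. We do not revisit the results of \cite{BW} on other
sequences, such as the squares of primes.

Our idea is to take each $y_i$ in \eqref{1.1} of the form $mp_1\cdots p_\ell$. Here the
$p_j$ are many small primes, and the factor $m$ is unrestricted and exceeds a high power
of each $p_j$. Summation over $m$ evaluates the generating function on arcs of height up
to a fixed power of $m$. On arcs of larger height $Q$, we keep just enough primes to form
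a product $z$ of size about $Q^{2/k}$, and remove all other factors, including $m$, by a
change of variable. Since the primes are so much smaller than $m$, the number $z$ is
already smooth enough for \eqref{1.2} at the height where the first argument stops.

Several ingredients are borrowed. Shortening a Weyl sum over products of primes to the
length $Q^{2/k}$, with the removed factor sorted by its common divisor with the
denominator, is due to Liu and Zhao \cite{LZ}. Br\"udern and Wooley
\cite[Lemma 2.3]{PN}, \cite{WP} replaced their large sieve argument by a change of
variable, and Section 4 is a streamlined form of that device. In their work on linear
bounds in Waring's problem, Chow and Dietmann \cite{CD} mark primes in ranges like ours
and study the fibres of $\alpha\mapsto\alpha w^k$. Davidson \cite[\S2]{Dav} combines
marked primes with an unrestricted cofactor, and obtains an approximation like that in
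Lemma \ref{lem3.1}. His cofactor is smaller than all of the primes, and both of these
papers appeal to \cite{BWneu} for the pruning. The new point here is that reversing the
relative sizes makes this appeal unnecessary.

Section 2 sets up a weighted counting problem. The major arcs are treated in Section 3 and
the minor arcs in Section 4, where Theorem \ref{thm1.2} is proved. Theorem \ref{thm1.1} is
deduced in Section 5. The letter $p$ denotes a prime, and $\tau$ is the divisor function.
Statements involving $\eps$ hold for each $\eps>0$. In Sections 2 to 4 the number $\eta$
is fixed and does not depend on $\eps$. Implicit constants there may depend on $\eps$, on
the data in Theorem \ref{thm1.2} and on the parameters in \eqref{2.1} and \eqref{2.2}, but
not on $n$.

\section{A weighted counting problem}
Assume the hypotheses of Theorem \ref{thm1.2}. We may suppose that $\Delta\ge 0$ and
$\eta\le 1$. First fix a real number $\theta$ with
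\begin{equation}\label{2.1}
0<\theta\le \eta/2\quad\text{and}\quad \Lambda=\Delta+\theta(s+k)<k/4,
\end{equation}
and then fix natural numbers $J$ and $\ell$ with
\begin{equation}\label{2.2}
J\ge 1/\eta,\qquad J(k/4-\Lambda)\ge k,\qquad \ell\ge 2kJ/\theta.
\end{equation}
Let $n$ be large, and define $P$, $R$ and $Z$ by
\begin{equation}\label{2.3}
n=2s(2P)^k,\qquad P=R^{\ell(1+2\theta)},\qquad Z=R^{1+\theta}.
\end{equation}
Let $\mathscr P$ be the set of primes in $(R,Z]$, and put $L=\sum_{p\in\mathscr P}1/p$.
By Mertens' theorem, one has $L\to\log(1+\theta)$ as $n\to\infty$. Hence $L\asymp 1$.

For $0\le j\le \ell$, let $b_j(u)$ be the number of ways of writing $u=p_1\cdots p_j$, and
let $\varrho_j(y)$ be the number of ways of writing $y=mp_1\cdots p_j$, where
$p_i\in\mathscr P$, $m\in\mathbb N$, and order is taken into account. Since
$2P\le R^{3\ell}$, at most $3\ell$ primes of $\mathscr P$ divide any $y\le 2P$. Thus
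\begin{equation}\label{2.4}
b_j(y)\le \varrho_j(y)\le (3\ell)^\ell\ll 1\qquad (y\le 2P).
\end{equation}
We work with the sums
\[
f(\alpha)=\sum_{P<y\le 2P}\varrho_\ell(y)e(\alpha y^k)\quad\text{and}\quad
g(\alpha)=\sum_{1\le x\le \sqrt n}e(\alpha x^2).
\]
For a measurable subset $\mathfrak a$ of $\mathbb T=\mathbb R/\mathbb Z$, put
\[
\nu_{\mathfrak a}(n)=\int_{\mathfrak a}g(\alpha)f(\alpha)^se(-\alpha n)\dd\alpha .
\]
By orthogonality and \eqref{2.4}, the integral $\nu_{\mathbb T}(n)$ counts solutions of
\eqref{1.1} with bounded non-negative weights, so that
\begin{equation}\label{2.5}
r_{k,s}(n)\gg \nu_{\mathbb T}(n).
\end{equation}

For $J\le j\le \ell$, put $Q_j=R^{jk/2}$, and let $\grM_j\subset\mathbb T$ be the union of
the arcs
\[
\{\alpha: |q\alpha-a|\le Q_j/n\}\qquad (1\le a\le q\le Q_j,\ (a,q)=1).
\]
These arcs are disjoint, because $2Q_j^2\le 2P^k<n$. We also put
$\grM_{\ell+1}=\mathbb T$. The major arcs are $\grM=\grM_J$, and we write $Q=Q_J$ for
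their height. By \eqref{2.2} and \eqref{2.3},
\begin{equation}\label{2.6}
R\le Q\quad\text{and}\quad Q^4\le R^{\ell\theta}=P/Z^\ell .
\end{equation}

\section{The circle method: major arcs}
For $h\in\{2,k\}$, write
\[
\sigma_h(q,a)=\frac1q\sum_{r=1}^qe(ar^h/q),
\]
and recall that $\sigma_h(q,a)\ll q^{-1/h}$ when $(a,q)=1$ (see \cite[Theorem 4.2]{hlm}).
Put
\[
v(\beta)=\int_P^{2P}e(\beta t^k)\dd t,\qquad
v_2(\beta)=\int_0^{\sqrt n}e(\beta t^2)\dd t,
\]
and
\[
T(q,a)=\sum_u\frac{b_\ell(u)}{u}\,\sigma_k(q,au^k).
\]

\begin{lemma}\label{lem3.1}
Suppose that $q\le Q$, $(a,q)=1$ and $|\beta|\le Q/(qn)$. Then
\begin{align*}
f(a/q+\beta)&=T(q,a)v(\beta)+O(PQ^{-3}),\\
g(a/q+\beta)&=\sigma_2(q,a)v_2(\beta)+O(n^{1/2}Q^{-3}).
\end{align*}
Moreover $T(q,a)\ll q^{-1/k}$, and when $q\le R$ one has $T(q,a)=L^\ell\sigma_k(q,a)$.
\end{lemma}

\begin{proof}
For any integer $b$, periodicity gives $\sum_{m\le t}e(bm^h/q)=\sigma_h(q,b)t+O(q)$. By
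partial summation, whenever $0\le Y_1<Y_2$ and $\gamma\in\mathbb R$, one therefore has
\begin{equation}\label{3.1}
\sum_{Y_1<m\le Y_2}e\bigl((b/q+\gamma)m^h\bigr)
=\sigma_h(q,b)\int_{Y_1}^{Y_2}e(\gamma t^h)\dd t+O\bigl(q(1+|\gamma|Y_2^h)\bigr).
\end{equation}
This gives the formula for $g$ with error $O(Q)$, which suffices since
$Q^4\le P\le n^{1/2}$. Next, we have
\[
f(\alpha)=\sum_ub_\ell(u)\sum_{P/u<m\le 2P/u}e(\alpha u^km^k).
\]
For $\alpha=a/q+\beta$, we apply \eqref{3.1} with $b=au^k$ and $\gamma=\beta u^k$, and see
that the inner sum is $u^{-1}\sigma_k(q,au^k)v(\beta)+O(Q)$. Since
$\sum_ub_\ell(u)\le Z^\ell\le PQ^{-4}$ by \eqref{2.6}, the formula for $f$ follows.

The fraction $au^k/q$ has reduced denominator $q/(q,u^k)\ge q/(q,u)^k$. Hence, when
$u=p_1\cdots p_\ell$, one has
\[
\sigma_k(q,au^k)\ll q^{-1/k}(q,u)\le q^{-1/k}(q,p_1)\cdots(q,p_\ell).
\]
At most $Jk/2$ primes of $\mathscr P$ divide $q$, and so
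\[
T(q,a)\ll q^{-1/k}\Bigl(\sum_{p\in\mathscr P}\frac{(q,p)}{p}\Bigr)^\ell
\le q^{-1/k}(L+Jk/2)^\ell\ll q^{-1/k}.
\]
Finally, if $q\le R$ and $b_\ell(u)\ne 0$, then $(u,q)=1$, whence
$\sigma_k(q,au^k)=\sigma_k(q,a)$. This proves the last assertion.
\end{proof}

The singular series is $\grS(n)=\sum_{q=1}^\infty A(q)$, where
\[
A(q)=\sum_{\substack{a=1\\ (a,q)=1}}^q\sigma_2(q,a)\sigma_k(q,a)^se(-an/q).
\]
Since $s/k\ge 5/3$, one has $A(q)\ll q^{1/2-s/k}\le q^{-7/6}$, and the series converges
absolutely. It is the square that makes local solubility easy.

\begin{lemma}\label{lem3.2}
One has $\grS(n)\gg 1$.
\end{lemma}

\begin{proof}
Let $M(q)$ count the solutions of \eqref{1.1} modulo $q$. By orthogonality,
$M(q)=q^s\sum_{d|q}A(d)$. As $M$ is multiplicative, so is $A$, and thus
$\grS(n)=\prod_p\chi_p$, where
\[
\chi_p=\lim_{i\to\infty}p^{-is}M(p^i)=1+O(p^{-7/6}).
\]
It is therefore enough to show that $\chi_p\ge p^{-3s}$ for every $p$.

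Put $\kappa=1$ when $p$ is odd, and $\kappa=3$ when $p=2$. We claim that the congruence
\begin{equation}\label{3.2}
y_1^k+\cdots+y_s^k\equiv n-1\mmod{p^\kappa}
\end{equation}
is soluble. For odd $p$, the $k$-th powers occupy at least $1+(p-1)/k$ classes modulo $p$,
zero included, and so the Cauchy--Davenport theorem shows that every class is a sum of $k$
of them. If $p=2$ and $k\ge 4$, then $s\ge 7$ and we may take $y_i\in\{0,1\}$. If $p=2$
and $k=3$, then every odd class modulo $8$ is a cube, and two cubes suffice.

For $i\ge\kappa$, a solution of \eqref{3.2} has $p^{(i-\kappa)s}$ lifts modulo $p^i$. For
each of them $n-y_1^k-\cdots-y_s^k$ is congruent to $1$ modulo $p^\kappa$, and hence is a
square modulo $p^i$. Thus $M(p^i)\ge p^{(i-\kappa)s}$, and $\chi_p\ge p^{-3s}$.
\end{proof}

\begin{lemma}\label{lem3.3}
One has $\nu_{\grM}(n)=L^{\ell s}\grS(n)\grJ(n)+O(P^sn^{-1/2}R^{-1/6})$, where
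\[
\grJ(n)=\frac12\int_{[P,2P]^s}(n-t_1^k-\cdots-t_s^k)^{-1/2}\dd\mathbf t\asymp P^sn^{-1/2}.
\]
\end{lemma}

\begin{proof}
The order of magnitude of $\grJ(n)$ is clear, since
$sP^k\le t_1^k+\cdots+t_s^k\le n/2$ on the domain of integration. Integration by parts
gives $v(\beta)\ll P(1+n|\beta|)^{-1}$, and trivially $|v_2(\beta)|\le n^{1/2}$. Thus
$v_2v^s$ is integrable. It is the Fourier transform of the image of Lebesgue measure on
$[0,\sqrt n]\times[P,2P]^s$ under the map $t_0^2+t_1^k+\cdots+t_s^k$. Integrating out
$t_0$, we see that this image has a density that is continuous near $n$ and takes the
value $\grJ(n)$ at $n$. By Fourier inversion and the above bounds, it follows for
$q\le Q$ that
\begin{equation}\label{3.3}
\int_{|\beta|\le Q/(qn)}v_2(\beta)v(\beta)^se(-\beta n)\dd\beta
=\grJ(n)+O(P^sn^{-1/2}q/Q).
\end{equation}

By Lemma \ref{lem3.1}, on the arc of $\grM$ about $a/q$ one has
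\[
g(a/q+\beta)f(a/q+\beta)^s=\sigma_2(q,a)T(q,a)^sv_2(\beta)v(\beta)^s+O(n^{1/2}P^sQ^{-3}).
\]
The measure of $\grM$ is at most $2Q^2/n$. On writing
\[
B(q)=\sum_{\substack{a=1\\ (a,q)=1}}^q\sigma_2(q,a)T(q,a)^se(-an/q),
\]
we therefore deduce from \eqref{3.3} that
\[
\nu_{\grM}(n)=\sum_{q\le Q}B(q)\bigl(\grJ(n)+O(P^sn^{-1/2}q/Q)\bigr)+O(P^sn^{-1/2}Q^{-1}).
\]
Lemma \ref{lem3.1} also shows that $B(q)\ll q^{-7/6}$ for $q\le Q$, and that
$B(q)=L^{\ell s}A(q)$ for $q\le R$. Hence
\[
\sum_{q\le Q}|B(q)|q/Q\ll Q^{-1/6}\quad\text{and}\quad
\sum_{q\le Q}B(q)=L^{\ell s}\grS(n)+O(R^{-1/6}).
\]
Since $R\le Q$, the lemma follows.
\end{proof}

\section{Minor arcs: rescaling by height}
Multiplication by $w^k$ is a $w^k$-to-one map of $\mathbb T$ to itself. We begin by showing
that it is close to injective on $\grM_j$, provided that $w$ is not too large.

\begin{lemma}\label{lem4.1}
Suppose that $J\le j\le \ell$, and that $w\le 2P/R^j$ is a natural number. For $d|w$, let
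$\grM_j(w,d)$ be the union of those arcs of $\grM_j$ whose denominator satisfies
$(q,w)=d$. Then, for every continuous function $\Phi:\mathbb T\to[0,\infty)$, one has
\[
\int_{\grM_j(w,d)}\Phi(\alpha w^k)\dd\alpha\le (d/w)^k\int_0^1\Phi(\gamma)\dd\gamma .
\]
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\alpha'$ lie on arcs of $\grM_j(w,d)$ about $a/q$ and $a'/q'$,
and that $(\alpha-\alpha')w^k$ is an integer. This integer differs from
$(a/q-a'/q')w^k$ by at most
\[
\Bigl(\frac{Q_j}{qn}+\frac{Q_j}{q'n}\Bigr)w^k\le\frac{2Q_j^2w^k}{qq'n}
\le\frac{2(2P)^k}{qq'n}<\frac1{qq'},
\]
and so the two numbers are equal. Thus $\alpha-\alpha'=a/q-a'/q'$. The reduced denominator
of this number divides both $w^k$ and the least common multiple of $q$ and $q'$. Since
$(q,w^k)$ and $(q',w^k)$ each divide $d^k$, it follows that this denominator divides
$d^k$. Consequently, every $\gamma\in\mathbb T$ has at most $d^k$ preimages in
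$\grM_j(w,d)$ under $\alpha\mapsto\alpha w^k$. The change of variable $\gamma=\alpha w^k$
completes the proof.
\end{proof}

\begin{lemma}\label{lem4.2}
For $J\le j\le \ell+1$ one has
\[
\int_{\grM_j}|f(\alpha)|^s\dd\alpha\ll P^{s-k+\eps}R^{j\Lambda}.
\]
\end{lemma}

\begin{proof}
Suppose first that $j\le\ell$. We write $y=mp_1\cdots p_\ell$ as $wz$, with
$z=p_1\cdots p_j$ and $w=mp_{j+1}\cdots p_\ell$. Then $R^j<z\le Z^j$. On putting
$W=2P/R^j$, we obtain
\[
f(\alpha)=\sum_{P/Z^j<w\le W}\varrho_{\ell-j}(w)F_w(\alpha w^k),\quad\text{where}\quad
F_w(\gamma)=\sum_{P/w<z\le 2P/w}b_j(z)e(\gamma z^k).
\]
All sums over $w$ below run over this same range. The coefficients of $F_w$ are bounded,
by \eqref{2.4}, and they are supported on $\mathscr A(Z^j,Z)$. Since $j\ge 1/\eta$, the
hypothesis \eqref{1.2} applies with $X=Z^j$, and gives
\begin{equation}\label{4.1}
\int_0^1|F_w(\gamma)|^s\dd\gamma\ll Z^{j(s-k+\Delta)}.
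\end{equation}

Let $\alpha$ lie on an arc of $\grM_j$ with denominator $q$. One has
$\sum_{w\le W}(q,w)\le\tau(q)W$. Hence, by \eqref{2.4} and H\"older's inequality,
\[
|f(\alpha)|^s\ll(\tau(q)W)^{s-1}\sum_w(q,w)^{1-s}|F_w(\alpha w^k)|^s .
\]
We integrate over $\grM_j$, and for each $w$ we sort the arcs by the value of $d=(q,w)$.
The divisor bound, Lemma \ref{lem4.1} and \eqref{4.1} then yield
\[
\int_{\grM_j}|f(\alpha)|^s\dd\alpha
\ll P^\eps W^{s-1}Z^{j(s-k+\Delta)}\sum_ww^{-k}\sum_{d|w}d^{k+1-s}.
\]
Since $s\ge k+1$, the innermost sum is at most $\tau(w)\ll P^\eps$. There are at most $W$
values of $w$, and each exceeds $P/Z^j$. The right hand side is therefore
\[
\ll P^{2\eps}W^sP^{-k}Z^{j(s+\Delta)}\ll P^{s-k+2\eps}R^{j(\Delta+\theta(s+\Delta))},
\]
and this suffices because $\Delta+\theta(s+\Delta)\le\Lambda$.

It remains to consider $\grM_{\ell+1}=\mathbb T$. If $y=mp_1\cdots p_\ell\le 2P$, then
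\eqref{2.1}, \eqref{2.2} and \eqref{2.3} show that, for large $n$, one has
\[
m\le 2R^{2\ell\theta}\le P^\eta\quad\text{and}\quad p_i\le P^{1/\ell}\le P^\eta .
\]
Thus \eqref{1.2}, with $X=2P$, applies to $f$ itself. It gives the bound
$O(P^{s-k+\Delta})$, and here $P^\Delta=R^{\ell(\Delta+2\theta\Delta)}\le R^{\ell\Lambda}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm1.2}]
Let $J\le j\le\ell$ and $\alpha\notin\grM_j$. By Dirichlet's theorem, there are coprime
integers $a$ and $q$ with $1\le q\le n/Q_j$ and $|q\alpha-a|\le Q_j/n$, and then
necessarily $q>Q_j$. Since $Q_j\le n^{1/2}$, Weyl's inequality \cite[Lemma 2.4]{hlm} gives
\[
g(\alpha)\ll n^{1/2+\eps}(q^{-1}+n^{-1/2}+qn^{-1})^{1/2}\ll n^{1/2+\eps}R^{-jk/4}.
\]
In combination with Lemma \ref{lem4.2}, this shows that
\[
\int_{\grM_{j+1}\setminus\grM_j}|g(\alpha)f(\alpha)^s|\dd\alpha
\ll P^sn^{\eps-1/2}R^{(j+1)\Lambda-jk/4}.
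\]
By \eqref{2.1} and \eqref{2.2}, the exponent of $R$ is at most $\Lambda-k<-2$. Now $R$ is
a fixed positive power of $n$, and the finitely many sets $\grM_{j+1}\setminus\grM_j$
cover $\mathbb T\setminus\grM$. Hence
$\nu_{\mathbb T\setminus\grM}(n)\ll P^sn^{-1/2}R^{-1}$. By Lemma \ref{lem3.3}, we
conclude that
\[
\nu_{\mathbb T}(n)=L^{\ell s}\grS(n)\grJ(n)+O(P^sn^{-1/2}R^{-1/6}).
\]
Lemmata \ref{lem3.2} and \ref{lem3.3} show that the main term is
$\gg P^sn^{-1/2}\gg n^{s/k-1/2}$, and the theorem follows from \eqref{2.5}.
\end{proof}

\section{Permissible exponents}
It remains to verify \eqref{1.2}. For $t\in\mathbb N$, let $U_t(X,Y)$ count the solutions
of
\[
z_1^k+\cdots+z_t^k=z_{t+1}^k+\cdots+z_{2t}^k
\]
with $z_i\in\mathscr A(X,Y)$. The exponent $\lambda_t$ is called \emph{permissible} if, for
each $\eps>0$, there is an $\eta>0$ with $U_t(X,X^\eta)\ll X^{\lambda_t+\eps}$. By
orthogonality, when $s=2t$ the integral in \eqref{1.2} is at most $U_t(X,X^\eta)$,
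whatever the coefficients. When $s=2t-1$, Schwarz's inequality bounds it by
$U_{t-1}(X,X^\eta)^{1/2}U_t(X,X^\eta)^{1/2}$. Thus \eqref{1.2} holds for some $\Delta<k/4$
and $\eta>0$ whenever there are permissible exponents with
\begin{equation}\label{5.1}
s=2t\quad\text{and}\quad\lambda_t<s-\tfrac34k,
\end{equation}
or with
\begin{equation}\label{5.2}
s=2t-1\quad\text{and}\quad\lambda_{t-1}+\lambda_t<2s-\tfrac32k .
\end{equation}

We quote two published results. First, by Wooley \cite[Theorem 2.1]{W93}, when $k\ge 4$
and $t\ge 2$ the exponent $\lambda_t=2t-k+k\delta$ is permissible, where $\delta$ is the
positive solution of
\begin{equation}\label{5.3}
\delta+\log\delta=1-2t/k .
\end{equation}
Second, the exponents in the following table are permissible. They have been rounded up.

\medskip
\begin{center}
\begin{tabular}{c|cccc|ccccc}
$k$&3&4&5&6&7&8&9&10&11\\ \hline
$\lambda_{k-1}$&2&3.25&4.44&5.73&&&&&\\
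$\lambda_k$&3.25&4.62&5.93&7.24&8.55&9.85&11.15&12.44&13.73
\end{tabular}
\end{center}
\medskip

\noindent The entry $\lambda_2=2$ is Hua's lemma \cite[Lemma 2.5]{hlm}. The other entries
for $k=3$ and $4$ come from \cite[Theorems 4.3 and 4.4]{V89}, and sharper values for $k=4$
are in \cite[Theorem 2]{BW2000}. Those for $k=5$ and $6$ come from the Appendix of
\cite{VW1}, and those for $7\le k\le 11$ from \cite[\S\S9--13]{VW4}.

\begin{proof}[The proof of Theorem \ref{thm1.1}]
When $3\le k\le 6$, take $s=2k-1$. The table gives for $\lambda_{k-1}+\lambda_k$ the values
$5.25$, $7.87$, $10.37$ and $12.97$. These are smaller than the respective values $5.5$,
$8$, $10.5$ and $13$ of $2s-\frac32k$, and so \eqref{5.2} holds. When $7\le k\le 11$, take
$s=2k$. The table shows that $\lambda_k<\frac54k$, which is \eqref{5.1}. Theorem
\ref{thm1.2} now delivers the second clause of Theorem \ref{thm1.1}, and hence also the
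first clause for $k\le 11$.

When $k\ge 12$, let $s=2t$ be the least even integer exceeding $c_0k$, so that
$2k<s\le\lfloor c_0k\rfloor+2$. The solution of \eqref{5.3} satisfies
\[
\delta+\log\delta<1-c_0=\tfrac14+\log\tfrac14,
\]
whence $\delta<\frac14$. Thus \eqref{5.1} holds, and Theorem \ref{thm1.2} gives
$s_0(k)\le s$.
\end{proof}

\end{document}
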